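\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Prog}{\mathcal{P}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\sem}[1]{\langle\!\langle\Prog\rangle\!\rangle_{#1}}
\newcommand{\psem}[1]{\langle\!\langle\Prog\rangle\!\rangle^{*}_{#1}}
\newcommand{\cur}{\mathrm{cur}}
\newcommand{\trim}[1]{\lfloor #1\rfloor}
\newcommand{\any}{\mathord{?}}

\title{A short proof of decidability for data-independent systems\\
with arrays without reset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A program is data-independent in a type if it can choose, copy and compare
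values of that type for equality, and do nothing else with them. We consider
programs that are data-independent in two types $X$ and $Y$, and that read and
write arrays indexed by $X$ with entries in $Y$.

Lazi\'c, Newcomb and Roscoe proved that $\mu$-calculus model checking is
decidable for these programs when the types are infinite and the arrays are
finite partial functions. Their proof translates the arrays away and then calls
on an abstraction algorithm for array-free programs.

We give a direct proof. The program is run unchanged on two small finite types,
and after every step the array cells to which no variable points are erased. A
single renaming lemma shows that this finite system is bisimilar to the infinite
one. We also prove the consequences for all finite instances: the check is sound
for the universal fragment of the $\mu$-calculus, and exact for the universal
disjunction-free fragment.
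\end{abstract}

\section{Introduction}

A data-independent program \citep{Wol86,LN00} treats the values of some type as
tokens, which it may choose, move between variables and test for equality. The
type is then a parameter, and one wants to verify the program for every size of
the type at once. This is the \emph{parameterised model-checking problem}.

A memory or a cache has two such parameters, a type $X$ of addresses and a type
$Y$ of data, and it keeps arrays from $X$ to $Y$. Without arrays, a state is
adequately described by its boolean variables and the equalities among its other
variables. With arrays it holds an unbounded amount of data, and any of that data
can come back into view when an old address is chosen again.

\citet{LNR04} proved two theorems about such programs, under the assumption that
no instruction resets a whole array. Their main theorem (Theorem~4.12 of their
paper) concerns infinite $X$ and $Y$, with arrays modelled by finite partial
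functions. It says that model checking is decidable for the full $\mu$-calculus,
and that the answer is the same for all infinite $X$ and $Y$. Their second theorem
(Theorem~5.5) transfers this answer to the finite instances. We prove both, as
Theorems~\ref{thm:infinite} and~\ref{thm:finite}.

The original proof of the main theorem extends the language with sequential
composition, translates each program into an array-free one, and splits every
command into two phases. Six lemmas establish that the translation is correct,
treating each phase and each direction of the bisimulation separately. The
algorithm of \citet{NK00} then turns the array-free program into a finite system.

Our proof leaves the program as it is. Call two states \emph{alike} if they agree
on the boolean variables and satisfy the same equalities among the terms $x$, $y$
and $a[x]$. We show that a step from one state can be copied, by an injective
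renaming, to any alike state that has enough spare addresses and data. The
renaming is applied to the whole step, so commands need not be decomposed. The
lemma also allows the two states to be over different types, finite or infinite.
It therefore gives both directions of a bisimulation with an explicit finite
system, and no second abstraction is needed.

Several ingredients are known. The observation that a forgotten address can be
replaced by a new one, so that only the values of $x$, $y$ and $a[x]$ matter, is
made by \citet[Section~4.3]{LNR04}. They credit \citet{HIB97} with an earlier
trace-equivalence result for one array, and \citet{McM99} with a related
abstraction. Classifying states by their equalities is standard for data
independence and for register automata \citep{KF94,LN00}. Section~\ref{sect:finite}
follows the plan of the corresponding section of \citet{LNR04}, with shorter
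arguments. We know of no other proof of their two theorems, although we have not
been able to consult the thesis of \citet{New03} on the same subject.

Our lemma is closest in method to the finite abstractions of data-aware systems
\citep{BCDDM13,BLP14}, from which we borrow the idea of extending an isomorphism
across one step and recycling a finite pool of values. Those abstractions assume
a bound on the number of values in a state, whereas our arrays grow without
bound. Coherent uninterpreted programs \citep{MMV19} are also bisimilar to finite
systems, by an argument that retains only shallow terms \citep{GSG21}. Coherence
forbids recomputing a term that has been dropped, whereas our programs may return
to an old address.

The contribution is thus the proof, and not the statements. It uses three
textbook facts about the $\mu$-calculus and no earlier result about data
independence or arrays.

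Sections~\ref{sect:prelims} and~\ref{sect:lang} fix the logic and the programs.
Section~\ref{sect:infinite} proves the main theorem, Section~\ref{sect:finite}
treats finite instances, and Section~\ref{sect:conclusion} concludes.

\section{Preliminaries}
\label{sect:prelims}

\subsection{Transition systems}

A \emph{transition system} consists of a set of states, a transition relation
$\to$ on them, and a finite set of \emph{observables}, each of which is true or
false in each state.

\begin{definition}
Let $R$ be a relation between the states of two systems with the same
observables. It is a \emph{simulation} if, whenever $s\mathrel{R}t$, the states
$s$ and $t$ agree on all observables and each transition $s\to s'$ is matched by
some $t\to t'$ with $s'\mathrel{R}t'$. It is a \emph{bisimulation} if its converse
is a simulation too.
\end{definition}

\subsection{The $\mu$-calculus}

With $p$ ranging over observables and $Z$ over fixed-point variables, formulas are
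given by
\[
\varphi ::= p \mid \overline{p} \mid Z \mid \varphi\vee\varphi \mid
\varphi\wedge\varphi \mid \Diamond\varphi \mid \Box\varphi \mid
\mu Z.\varphi \mid \nu Z.\varphi .
\]
Given a set of states for each free variable, a formula denotes a set of states.
Here $\overline{p}$ is the negation of $p$, the modalities $\Diamond$ and $\Box$
mean ``in some successor'' and ``in every successor'', and $\mu$ and $\nu$ are
least and greatest fixed points. For a closed formula $\varphi$ and an observable
$b_0$, we write $\mathcal{S},b_0\models\varphi$ if $\varphi$ holds in every state
of $\mathcal{S}$ in which $b_0$ is true.

\begin{definition}
A formula is \emph{existential} if it uses neither $\overline{p}$ nor $\Box$, and
\emph{existential conjunction-free} if it also uses neither $\wedge$ nor $\nu$.
The \emph{dual} of a formula is obtained by exchanging $p$ with $\overline{p}$,
$\vee$ with $\wedge$, $\Diamond$ with $\Box$, and $\mu$ with $\nu$. The duals of
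the two fragments are the \emph{universal} and the \emph{universal
disjunction-free} formulas.
\end{definition}

The dual of a closed formula expresses its negation. We use the following
standard facts about closed formulas; see \citet{BS07} for (F1) and (F2), and
\citet{LGSBB95} for (F3).
\begin{itemize}
\item[(F1)] On a finite system, the set of states satisfying a formula is
computable by fixed-point iteration.
\item[(F2)] States related by a bisimulation satisfy the same formulas.
\item[(F3)] If $s\mathrel{R}t$ for a simulation $R$, then every universal formula
true in $t$ is true in $s$.
\end{itemize}

\section{Language of programs}
\label{sect:lang}

The language and its two semantics are those of \citet{LNR04}.

\subsection{Syntax}

A program $\Prog$ has finitely many variables: boolean variables $b$, address
variables $x$ of type $X$, data variables $y$ of type $Y$, and arrays $a$ from $X$
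to $Y$. Variables other than arrays are called \emph{scalars}. A \emph{boolean
expression} is built with $\neg$ and $\vee$ from truth values, boolean variables,
and equations $x=x'$ and $y=y'$.

The body of $\Prog$ is a finite set of guarded commands $e\longrightarrow I$. The
guard $e$ is a boolean expression. The command $I$ is a set of simultaneous
assignments, at most one for each scalar and one for each array, of the forms
\[
b:=e',\quad x:=x',\quad x:=\any,\quad y:=y',\quad y:=\any,\quad
y:=a[x],\quad a[x]:=y,
\]
where $e'$ is a boolean expression and $\any$ stands for an arbitrary choice.

\subsection{Semantics}

Let $A$ be a non-empty set of \emph{addresses} and $B$ a non-empty set of
\emph{data}. Truth values, addresses and data are regarded as three separate
sorts, even if the underlying sets overlap.

A state $s$ of the system $\sem{A,B}$ gives each scalar a value of its sort and
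each array a function $A\to B$. We put $s(a[x])=s(a)(s(x))$, and write $s(e)$ for
the truth value of $e$ in $s$. The observables are the boolean variables. A
\emph{cell} is a pair $(a,v)$ of an array and an address. There is a step
$s\to s'$ if some guarded command $e\longrightarrow I$ satisfies the following two
conditions.
\begin{itemize}
\item[(S1)] The guard $e$ is true in $s$. If $I$ contains $z:=r$, with $z$ a
scalar and $r\neq\any$, then $s'(z)=s(r)$. If $I$ does not assign to the scalar
$z$, then $s'(z)=s(z)$.
\item[(S2)] For each cell $(a,v)$: if $I$ contains $a[x]:=y$ with $s(x)=v$, then
$s'(a)(v)=s(y)$, and we call the cell \emph{written}; otherwise
$s'(a)(v)=s(a)(v)$.
\end{itemize}

\subsection{This paper}

From now on we fix a program $\Prog$ and one of its boolean variables $b_0$, which
marks the initial states. The parameterised model-checking problem asks, for a
closed formula $\varphi$, whether $\sem{A,B},b_0\models\varphi$ for all non-empty
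finite $A$ and $B$.

\section{Infinite arrays}
\label{sect:infinite}

We recall the partial-functions semantics in Section~\ref{sub:partial} and define
a finite system in Section~\ref{sub:finite}. Section~\ref{sub:connection} shows
that the two are bisimilar, and Section~\ref{sub:main} deduces the main theorem.

\subsection{Partial-functions semantics}
\label{sub:partial}

Write $\cur(s)$ for the set of \emph{current addresses} of $s$, that is, the
values of its address variables. The system $\psem{A,B}$ is defined like
$\sem{A,B}$, with two changes.
\begin{itemize}
\item In a state $s$, each $s(a)$ is a finite partial function from $A$ to $B$
whose domain includes $\cur(s)$. Undefined entries are written $\bot$, and
$\bot=\bot$ in (S2).
\item Condition (S2) is waived at the cells that the step \emph{opens}. These are
the cells $(a,v)$ such that $s(a)(v)=\bot$ and $v=s'(x)$ for some $x:=\any$ in $I$.
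\end{itemize}
So a cell receives an arbitrary datum when its address is first chosen. The
definition makes sense for finite $A$ and $B$ as well as for infinite ones.

\subsection{An equivalent finite system}
\label{sub:finite}

\begin{definition}
The \emph{terms} are the scalars and the expressions $a[x]$, for all arrays $a$
and address variables $x$. Let $m\geq 1$ be the number of terms. The values of the
terms in a state are said to be \emph{visible} in it. Two states $s$ and $t$,
possibly over different sets, are \emph{alike}, written $s\sim t$, if they agree on
the boolean variables and
\[
s(\tau)=s(\tau')\iff t(\tau)=t(\tau')
\]
for all terms $\tau$ and $\tau'$ of the same sort.
\end{definition}

Clearly $\sim$ is an equivalence relation, and alike states agree on every boolean
expression. Let $\trim{s}$ be the state obtained from $s$ by restricting every
array to $\cur(s)$. No term changes its value, so $\trim{s}\sim s$. We call $s$
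\emph{trimmed} if $s=\trim{s}$.

\begin{definition}
\label{def:F}
Let $N=\{1,\dots,2m\}$. The states of the finite system $\Fin$ are the trimmed
states of $\psem{N,N}$, with the same observables. From such a state $s$, the
system $\Fin$ has a transition to $\trim{s'}$ for each step $s\to s'$ of
$\psem{N,N}$.
\end{definition}

\begin{example}
Suppose that in $s$ we have $x=1$, $y=7$ and $a=\{1\mapsto 5,\ 2\mapsto 7\}$. The
command $x:=\any$ can choose the old address $2$, which makes $a[x]$ equal to $y$.
The state $\trim{s}$ has lost the cell $(a,2)$. It can nevertheless choose a new
address, open the cell there with the datum $7$, and so reach an alike state.
\end{example}

\subsection{The connection}
\label{sub:connection}

An address is \emph{fresh} for a state $t$ if it is not current and all arrays of
$t$ are undefined at it. A state of $\psem{A,B}$ is \emph{roomy} if it has at least
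$m$ fresh addresses and $|B|\geq 2m$.

\begin{lemma}
\label{lem:copy}
Let $s\to s'$ be a step of $\psem{A,B}$, and let $t$ be a roomy state of
$\psem{A',B'}$ with $s\sim t$. Then $\psem{A',B'}$ has a step $t\to t'$ with
$s'\sim t'$.
\end{lemma}

\begin{proof}
Let $e\longrightarrow I$ be the guarded command used by $s\to s'$, and put
$C=\cur(s)$ and $D=\cur(s)\cup\cur(s')$. Since $s\sim t$, the rule
$h(s(\tau))=t(\tau)$ defines a sort-preserving injection $h$ on the values visible
in $s$. Extend it to a sort-preserving injection on the values visible in $s$ or
$s'$, fixing truth values and sending $D\setminus C$ to addresses fresh for $t$.
This is possible because $t$ is roomy, $|D\setminus C|\leq m$, and at most $2m$
data are involved.

For $v\in D$, the entry $s'(a)(v)$ is defined and lies in the domain of $h$: it is
visible in $s'$ if $v\in\cur(s')$, and visible in $s$, by (S2), if $v\in C$. So we
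may define $t'$ by
\[
\begin{aligned}
t'(z)&=h(s'(z)) &&\text{for scalars } z,\\
t'(a)(h(v))&=h(s'(a)(v)) &&\text{for } v\in D,\\
t'(a)(u)&=t(a)(u) &&\text{for } u\notin h(D).
\end{aligned}
\]
Then $t'$ is a state and $t'(\tau)=h(s'(\tau))$ for every term $\tau$. Hence
$s'\sim t'$.

We check that $t\to t'$ by the same guarded command. For (S1), boolean expressions
have the same value in $s$ and $t$. Every other requirement is an equation
$s'(z)=s(\tau)$ with $\tau$ a term, and $h$ turns it into $t'(z)=t(\tau)$. For
(S2), take a cell $(a,u)$.
\begin{itemize}
\item Suppose $u=h(v)$ with $v\in C$, say $v=s(x)$ and $u=t(x)$. As $h$ is
injective, $I$ writes $(a,v)$ from $s$ exactly when it writes $(a,u)$ from $t$. So
(S2) gives $s'(a)(v)=s(\tau)$ and asks for $t'(a)(u)=t(\tau)$ with the same term
$\tau$, which is either the variable being stored or $a[x]$. Applying $h$ to the
first equation gives the second.
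\item Suppose $u=h(v)$ with $v\in D\setminus C$. Only a choice can make a new
address current, so $v=s'(x)$ for some $x:=\any$ in $I$. Then $u=t'(x)$, and
$t(a)(u)=\bot$ because $u$ is fresh. The cell is opened, and nothing is required.
\item Suppose $u\notin h(D)$. Then $u\notin h(C)=\cur(t)$, so the cell is not
written, and by definition it is unchanged. \qedhere
\end{itemize}
\end{proof}

\begin{proposition}
\label{prop:bisim}
For all infinite $A^*$ and $B^*$, the relation $\sim$ is a bisimulation between
$\Fin$ and $\psem{A^*,B^*}$. Each state of either system is related to some state
of the other.
\end{proposition}

\begin{proof}
Let $s$ be a state of $\Fin$ and $t$ a state of $\psem{A^*,B^*}$ with $s\sim t$.
They agree on the observables. Both are roomy: $s$ uses at most $m$ of its $2m$
addresses, and $t$ uses finitely many of infinitely many. By Lemma~\ref{lem:copy},
every step $s\to s'$ of $\psem{N,N}$ is matched by a step $t\to t'$ with
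$s'\sim t'$, and conversely. Since $\trim{s'}\sim s'$, this makes $\sim$ a
bisimulation.

For the last claim, trim the given state. It then involves at most $m$ addresses
and $m$ data, which can be renamed injectively into the sets of the other system.
\end{proof}

\subsection{Main theorem}
\label{sub:main}

\begin{theorem}
\label{thm:infinite}
There is an algorithm which, given a program $\Prog$, a boolean variable $b_0$ of
$\Prog$ and a closed $\mu$-calculus formula $\varphi$ over the boolean variables of
$\Prog$, decides whether
\[
\psem{A^*,B^*},b_0\models\varphi
\]
for infinite sets $A^*$ and $B^*$. The answer does not depend on the choice of
these sets.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bisim} and (F2), the displayed statement is equivalent to
$\Fin,b_0\models\varphi$, in which $A^*$ and $B^*$ do not occur. The system $\Fin$
can be computed from $\Prog$ by listing the finitely many states of $\psem{N,N}$
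and testing the step conditions on each pair. Now apply (F1).
\end{proof}

A trimmed state is determined by the values of its $m$ terms, so $\Fin$ has at most
$(2m)^m$ states. Each state of $\psem{N,N}$ has a description of size polynomial in
that of $\Prog$. Building $\Fin$ and evaluating $\varphi$ by plain iteration
therefore takes time exponential in a polynomial of the input size.

\section{Finite arrays}
\label{sect:finite}

We now compare $\psem{A^*,B^*}$ with the finite instances. Each finite instance is
contained in it, and each of its finite paths can be completed to a path of some
finite instance. Throughout, $A^*$ and $B^*$ are infinite.

\begin{proposition}
\label{prop:inclusion}
Let $A\subseteq A^*$ and $B\subseteq B^*$ be finite and non-empty. Every state of
$\sem{A,B}$ is a state of $\psem{A^*,B^*}$, and this inclusion is a simulation.
\end{proposition}

\begin{proof}
A function $A\to B$ is a finite partial function from $A^*$ to $B^*$. A step of
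$\sem{A,B}$ remains a step, because cells outside $A$ are not written and stay
undefined.
\end{proof}

\begin{proposition}
\label{prop:fill}
For every path $t_0\to\dots\to t_l$ of $\psem{A^*,B^*}$ there are non-empty finite
sets $A\subseteq A^*$ and $B\subseteq B^*$, and a path $s_0\to\dots\to s_l$ of
$\sem{A,B}$, such that each $s_i$ agrees with $t_i$ on the scalars.
\end{proposition}

\begin{proof}
Choose $A$ and $B$ to contain all addresses and data occurring in $t_0,\dots,t_l$,
and fix $w\in B$. Give $s_i$ the scalars of $t_i$, and for $v\in A$ let $s_i(a)(v)$
be the first defined entry in the list
\[
t_i(a)(v),\ t_{i+1}(a)(v),\ \dots,\ t_l(a)(v),\ w .
\]
Terms have the same values in $s_i$ as in $t_i$, so (S1) carries over from
$t_i\to t_{i+1}$ to $s_i\to s_{i+1}$. Consider a cell $(a,v)$. If it is defined in
$t_i$, then it is not opened, so it obeys (S2) and is defined in $t_{i+1}$. The
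states $s_i$ and $s_{i+1}$ have these same two entries. If it is undefined in
$t_i$, then $v$ is not current, so the cell is not written, and
$s_i(a)(v)=s_{i+1}(a)(v)$ by construction.
\end{proof}

Finite paths suffice for the existential conjunction-free fragment. Call a formula
$\Diamond^i\alpha$, with $i\geq 0$, a \emph{chain ending in} $\alpha$.

\begin{proposition}
\label{prop:chains}
Every existential conjunction-free formula is equivalent, uniformly in all
transition systems, to a possibly infinite disjunction of chains, each ending in an
observable or in a free variable of the formula.
\end{proposition}

\begin{proof}
We use induction on the formula. Atoms and $\vee$ are immediate, and $\Diamond$
distributes over arbitrary disjunctions. For $\mu Z.\psi$, the induction hypothesis
lets us write $\psi$ as $\chi\vee\bigvee_{j\in J}\Diamond^jZ$, where $\chi$
collects the chains that do not end in $Z$. Let $K$ be the set of finite sums of
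elements of $J$, including $0$. Then $\bigvee_{k\in K}\Diamond^k\chi$ is a fixed
point of $\psi$, since $K=\{0\}\cup(J+K)$. It is the least one, since every fixed
point contains $\chi$ and is closed under $\Diamond^j$ for $j\in J$. Distributing
$\Diamond^k$ over $\chi$ gives the required form.
\end{proof}

\begin{theorem}
\label{thm:finite}
Let $\varphi$ be a closed formula over the boolean variables of $\Prog$, and let
$A$ and $B$ range over the non-empty finite subsets of $A^*$ and $B^*$.
\begin{enumerate}
\item If $\varphi$ is universal, then
\[
\psem{A^*,B^*},b_0\models\varphi\quad\Longrightarrow\quad
\sem{A,B},b_0\models\varphi\ \text{ for all } A,B.
\]
\item If $\varphi$ is universal disjunction-free, then the converse holds as well.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Proposition~\ref{prop:inclusion} and (F3).

For Part 2, suppose that $\varphi$ fails in a state $t_0$ of $\psem{A^*,B^*}$ in
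which $b_0$ is true. Then $t_0$ satisfies the dual of $\varphi$, and hence one of
the chains $\Diamond^l b$ that Proposition~\ref{prop:chains} provides for the dual.
So there is a path $t_0\to\dots\to t_l$ with $b$ true in $t_l$.
Proposition~\ref{prop:fill} gives a state $s_0$ of some $\sem{A,B}$ that satisfies
both $b_0$ and $\Diamond^l b$. This state satisfies the dual of $\varphi$, so
$\varphi$ fails in it.
\end{proof}

Up to renaming, every finite instance is of the form considered in
Theorem~\ref{thm:finite}. Checking $\Fin,b_0\models\varphi$ therefore decides the
parameterised model-checking problem for universal disjunction-free formulas. For
all universal formulas the check terminates, and a positive answer is correct.

\section{Conclusions}
\label{sect:conclusion}

We have reproved both theorems of \citet{LNR04}. The decidability theorem now rests
on Lemma~\ref{lem:copy} alone, and the finite system to be checked is the original
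program, run on $2m$ addresses and $2m$ data and trimmed after each step. The
original route has a by-product that ours lacks, namely an array-free program that
can be handed to existing tools.

The lemma relies on two features of the language. A step touches only cells whose
addresses are current before or after it, and a cell at a fresh address can be
opened with any datum. A reset instruction removes both features, and with two
resettable arrays even reachability is undecidable \citep{RL01}.

\begin{thebibliography}{99}

\bibitem[Bagheri Hariri et~al.(2013)]{BCDDM13}
Bagheri Hariri, B., Calvanese, D., De Giacomo, G., Deutsch, A., and Montali, M.
2013. Verification of relational data-centric dynamic systems with external
services. In \emph{Proceedings of PODS 2013}.

\bibitem[Belardinelli et~al.(2014)]{BLP14}
Belardinelli, F., Lomuscio, A., and Patrizi, F. 2014. Verification of agent-based
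artifact systems. \emph{Journal of Artificial Intelligence Research} 51.
arXiv:1301.2678.

\bibitem[Bradfield and Stirling(2007)]{BS07}
Bradfield, J. and Stirling, C. 2007. Modal mu-calculi. In \emph{Handbook of Modal
Logic}. Elsevier, 721--756.

\bibitem[Govind et~al.(2021)]{GSG21}
Govind V K, H., Shoham, S., and Gurfinkel, A. 2021. Logical characterization of
coherent uninterpreted programs. arXiv:2107.12902.

\bibitem[Hojati et~al.(1997)]{HIB97}
Hojati, R., Isles, A., and Brayton, R. 1997. Automatic state reduction techniques
for hardware systems modeled using uninterpreted functions and infinite memory.
Technical Report UCB/ERL M97/53, University of California, Berkeley.

\bibitem[Kaminski and Francez(1994)]{KF94}
Kaminski, M. and Francez, N. 1994. Finite-memory automata. \emph{Theoretical
Computer Science} 134, 329--363.

\bibitem[Lazi\'c et~al.(2004)]{LNR04}
Lazi\'c, R., Newcomb, T., and Roscoe, A. 2004. On model checking data-independent
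systems with arrays without reset. \emph{Theory and Practice of Logic Programming}
4, 659--693. Numbering as in arXiv:cs/0405103.

\bibitem[Lazi\'c and Nowak(2000)]{LN00}
Lazi\'c, R. and Nowak, D. 2000. A unifying approach to data independence. In
\emph{Proceedings of CONCUR 2000}. LNCS 1877, 581--595.

\bibitem[Loiseaux et~al.(1995)]{LGSBB95}
Loiseaux, C., Graf, S., Sifakis, J., Bouajjani, A., and Bensalem, S. 1995. Property
preserving abstractions for the verification of concurrent systems. \emph{Formal
Methods in System Design} 6, 11--44.

\bibitem[Mathur et~al.(2019)]{MMV19}
Mathur, U., Madhusudan, P., and Viswanathan, M. 2019. Decidable verification of
uninterpreted programs. \emph{Proceedings of the ACM on Programming Languages} 3
(POPL). arXiv:1811.00192.

\bibitem[McMillan(1999)]{McM99}
McMillan, K. 1999. Verification of infinite state systems by compositional model
checking. In \emph{Proceedings of CHARME 1999}, 219--234.

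\bibitem[Namjoshi and Kurshan(2000)]{NK00}
Namjoshi, K. and Kurshan, R. 2000. Syntactic program transformations for automatic
abstraction. In \emph{Proceedings of CAV 2000}. LNCS 1855, 435--449.

\bibitem[Newcomb(2003)]{New03}
Newcomb, T. 2003. \emph{Model Checking Data-Independent Systems with Arrays}.
D.Phil.\ thesis, University of Oxford.

\bibitem[Roscoe and Lazi\'c(2001)]{RL01}
Roscoe, A. and Lazi\'c, R. 2001. What can you decide about resetable arrays? In
\emph{Proceedings of VCL 2001}. Technical Report DSSE-TR-2001-3, University of
Southampton, 5--23.

\bibitem[Wolper(1986)]{Wol86}
Wolper, P. 1986. Expressing interesting properties of programs in propositional
temporal logic. In \emph{Proceedings of POPL 1986}, 184--193.

\end{thebibliography}

\end{document}
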